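\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\hs}{hs}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\renewcommand{\O}{\mathcal O}
\renewcommand{\H}{\mathrm H}
\newcommand{\n}{\mathfrak n}
\newcommand{\g}{\mathfrak g}
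\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\G}{\mathcal G}
\newcommand{\bj}{\mathbf j}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Higher extensions of mod $p$ representations of division algebras over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a central division algebra over a non-Archimedean local field $F$ of residue characteristic $p$, and let $\pi,\pi'$ be smooth irreducible mod $p$ representations of $D^\times$. We compute $\Ext^1_{D^\times}(\pi,\pi')$ with no hypothesis on $p$. We compute $\Ext^2_{D^\times}(\pi,\pi')$ for every odd $p$, in both characteristics, apart from the known case of the quaternion algebra over $\Q_3$. When $D$ is a quaternion algebra over a $p$-adic field of ramification degree $e$ and $p>2e+1$, we give a closed formula in every degree. The formula fails for $p=2e+1$.
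\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-Archimedean local field of residue characteristic $p$, and let $D$ be a central division algebra of degree $d>1$ over $F$. Smooth representations of $D^\times$ over $k=\overline{\F}_p$ form one side of the expected mod $p$ Jacquet--Langlands correspondence, and they are the target of Scholze's functor \cite{Sch18}. The irreducible ones are finite dimensional and easy to list, so the interest of the category lies in its extension groups.

Keisling and Pentland \cite{KP} computed $\Ext^1$ between irreducible representations, assuming $p>de+1$ if $F$ is $p$-adic of ramification degree $e$, and $p\nmid d$ if $F$ has characteristic $p$. They also found the top degrees in the $p$-adic case, partial information in degree two, and all degrees for the quaternion algebra over $\Q_p$. We remove their hypothesis, determine degree two for odd $p$, and determine all degrees for every $p$-adic quaternion algebra in their range.

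Let $f$ be the degree of the residue field of $F$ over $\F_p$, and let $\sigma$ be the automorphism of the residue field $k_D$ induced by conjugation by a uniformizer. Put $\eta(x)=\sigma(x)/x$ and $\eta'=\eta\circ\sigma$. We extend a character $\xi$ of $k_D^\times$ to $F^\times\O_D^\times$, trivially on a fixed uniformizer of $F$, and set
\[\rho(\xi)=\Ind_{F^\times\O_D^\times}^{D^\times}\xi,\qquad R(\xi)=\bigoplus_{i=0}^{f-1}\rho(\xi^{p^i}).\]
The representation $X=R(\eta)$ has a natural basis $h_\iota$ indexed by the embeddings $\iota:k_D\to k$ (see \S\ref{sec:reps}). Let $Q$ be the quotient of $\Lambda^2X$ by the span of the $h_\iota\wedge h_{\iota\sigma}$. With $e=\infty$ in characteristic $p$, let
\[S=\begin{cases}R(\eta^2\eta')\oplus R(\eta\eta'^2)&\text{if }d\ge3,\\ R(\eta^2)&\text{if }d=2,\ p\ge5,\ e\ge2,\\ 0&\text{otherwise.}\end{cases}\]
Set $\epsilon=1$ if $F$ contains a primitive $p$th root of unity, and $\epsilon=0$ otherwise. Set $y=[F:\Q_p]+\epsilon$ if $F$ is $p$-adic, and $y=\aleph_0$ otherwise. In \S\ref{sec:ext} we prove the following.

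\begin{mainthm}[Theorem \ref{thm:main}]
Let $\pi,\pi'$ be smooth irreducible representations of $D^\times$ over $k$, and write $\langle V\rangle=\dim\Hom_{D^\times}(\pi,V\otimes\pi')$.
\begin{enumerate}
\item For every $F$ and $D$,
\[\dim\Ext^1_{D^\times}(\pi,\pi')=(y+1)\langle\one\rangle+\langle X\rangle.\]
\item If $p$ is odd and $D$ is not the quaternion algebra over $\Q_3$, then
\[\dim\Ext^2_{D^\times}(\pi,\pi')=\Big(\tbinom{y+1}{2}+2\epsilon\Big)\langle\one\rangle+(y+2)\langle X\rangle+\langle Q\rangle+\langle S\rangle.\]
\item If $d=2$, $[F:\Q_p]=n$ and $p>2e+1$, then
\[\sum_{i\ge0}\dim\Ext^i_{D^\times}(\pi,\pi')\,z^i=\sum_{\pm\bj}\langle\rho_\bj\rangle\,z^{|\bj|}(1+z)^{n+1+|\bj|}(1+z^3)^{n-|\bj|}.\]
Here $\bj=(j_0,\dots,j_{f-1})$ runs over $\{-e,\dots,e\}^f$ up to an overall sign, $|\bj|=\sum|j_i|$, $\rho_0=\one$, and $\rho_\bj=\rho(\eta^{\sum j_ip^i})$ for $\bj\ne0$.
\end{enumerate}
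\end{mainthm}

The multiplicities are elementary: $\langle\rho(\xi)\rangle$ counts the pairs of characters $\psi\subset\pi$, $\psi'\subset\pi'$ of $F^\times\O_D^\times$ with $\psi=\xi\psi'$. Part (1) contains the main theorem of \cite{KP}, and is a short consequence of commutator calculations going back to Riehm \cite{Rie}. The substance is in (2) and (3). We do not treat degree two for $p=2$, or degrees above two outside the setting of (3).

For $F=\Q_p$ and invariant $1/d$, the group $1+\varpi_D\O_D$ is the strict Morava stabilizer group. Its cohomology in degrees one and two, and in all degrees for $d=2$, is treated in \cite[\S6.3]{Rav}; see \cite{Hen} for the algebra excluded in (2). For general $F$, Prasad and Raghunathan \cite{PR} studied degree two with trivial coefficients for $\SL_1(D)$, and we use their theorem. Bounding central extensions by a graded Lie algebra is the method of Ershov \cite{Ers07,Ers22}. The case $d=2$ of our Lemma \ref{lem:H2Lie} is also in \cite[Lemma 4.4]{KV}.

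In all degrees, the cohomology of $\O_D^\times$ with trivial coefficients is computed for $F=\Q_p$ and large $p$ in \cite{KS,DLH}. For $e=1$, part (3) comes down to the Heisenberg Lie algebra, as in \cite{Sor}. For $e>1$ it requires all weights in the cohomology of a $3e$-dimensional nilpotent Lie algebra in characteristic $p$, together with the degeneration of a spectral sequence. The weight zero part in characteristic zero belongs to the strong Macdonald theorems \cite{FGT,Slo}. From that subject we borrow the deformation of $t^e$ to a separable polynomial. Our recursion on the weight uses a reflection in the manner of Demazure \cite{Dem}.

After the preliminaries of \S\ref{sec:prelim}, we reduce to group cohomology in \S\ref{sec:red}. Degrees one and two are computed in \S\ref{sec:low}, and quaternion algebras are treated in \S\ref{sec:quat}. We return to extensions in \S\ref{sec:ext}.

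\subsection{Notation}
We follow \cite{KP}. The residue fields are $k_F=\F_q$ and $k_D=\F_{q^d}\subset k$. We fix uniformizers $\pi_F$ and $\varpi=\varpi_D$ with $\varpi^d=\pi_F$ and $\varpi[x]\varpi^{-1}=[\sigma x]$, where $[x]$ is the Teichm\"uller lift. We put
\[T=k_D^\times\subset D^\times,\quad U=1+\pi_F\O_F,\quad I_m=1+\varpi^m\O_D,\quad G_m=I_m\cap\ker\Nrd,\quad G=G_1.\]
Cohomology is continuous, with coefficients in $k$ unless others are shown. Commutator subgroups are closed, and $[g,g']=gg'g^{-1}g'^{-1}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structure of division algebras}
The graded Lie algebra $L=\bigoplus_{m\ge1}I_m/I_{m+1}$ has $L_m=k_D\varpi^m$, and its bracket is the commutator in the twisted polynomial ring. The reduced norm maps $I_1$ onto $U$. The subalgebra $L'=\bigoplus G_m/G_{m+1}$ has $L'_m=L_m$ for $d\nmid m$, and consists of the elements of trace zero for $d\mid m$ \cite{Rie}.

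Let $\tilde\n$ be spanned over $k$ by the paths $E_{a,b}$ of positive length in an oriented $d$-cycle. Here $a<b$ are integers and $E_{a+d,b+d}=E_{a,b}$. The product is concatenation and the bracket is the commutator. Equivalently, $\tilde\n$ consists of the matrices in $M_d(k[t])$ that are strictly upper triangular modulo $t$, with $tE_{a,b}=E_{a,b+d}$. Let $\n\subset\tilde\n$ be the trace zero part.

An embedding $\iota:k_D\to k$ gives a map
\[L\to\tilde\n,\qquad x\varpi^m\mapsto\sum_{a\bmod d}\iota(\sigma^ax)E_{a,a+m}.\]
The embeddings $x\mapsto x^{p^i}$, $0\le i<f$, give $L\otimes k\simeq\tilde\n^f$ and $L'\otimes k\simeq\n^f$. The group $T$ acts on each factor through the diagonal torus.

\subsection{Representations of $D^\times$}\label{sec:reps}
An irreducible smooth representation is trivial on the normal pro-$p$ group $I_1$. It is therefore a finite dimensional representation of $D^\times/I_1=T\rtimes\varpi^\Z$ on which $\pi_F$ acts by a scalar.

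Define $h_\iota:I_1\to k$ by $h_\iota(1+[x]\varpi+\cdots)=\iota(x)$. It has $T$-weight $\eta_\iota=\iota\circ\eta$, and $\varpi\cdot h_\iota=h_{\iota\sigma^{-1}}$. So the $h_\iota$ are a basis of $\Hom(I_1/I_2,k)\simeq R(\eta)=X$.

We write $Y=\Hom(U,k)$, with the trivial action. The group $U$ is $\mu_{p^\infty}(F)\times\Z_p^{[F:\Q_p]}$ or $\Z_p^{\mathbf N}$. Hence $\dim Y=y$, and $\dim\H^2(U)=\binom y2+\epsilon$ for odd $p$.

\section{Reduction to cohomology}\label{sec:red}

The following is a form of the reduction in \cite[\S3]{KP} that allows $p\mid d$.

\begin{proposition}\label{prop:red}
For all $i$, we have $\dim\Ext^i_{D^\times}(\pi,\pi')=\langle\H^i(I_1)\rangle+\langle\H^{i-1}(I_1)\rangle$.
\end{proposition}

\begin{proof}
Restriction to the open subgroup $I_1$ preserves injectives, so there is a spectral sequence
\[\Ext^a_{D^\times/I_1}(\pi,\H^b(I_1)\otimes\pi')\Longrightarrow\Ext^{a+b}_{D^\times}(\pi,\pi').\]
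Put $W_b=\Hom_T(\pi,\H^b(I_1)\otimes\pi')$. Since $p\nmid|T|$, only the columns $a=0,1$ are nonzero, and they are the kernel and cokernel of $\varpi-1$ on $W_b$. The kernel has dimension $\langle\H^b(I_1)\rangle$. As $\varpi^d$ acts by a scalar, $W_b$ is a direct sum of finite dimensional $k[\varpi]$-modules. So the cokernel has the same dimension.
\end{proof}

\section{Cohomology of $I_1$ in low degrees}\label{sec:low}

\subsection{The commutator subgroup}

\begin{proposition}\label{prop:H1}
For every $p$ we have $[I_1,I_1]=G_2$ and $\H^1(I_1)\simeq X\oplus Y$. For odd $p$, the groups $G_m$ form the lower central series of $G$.
\end{proposition}

\begin{proof}
The bracket $[E_{a,a+1},E_{a+1,b}]$ is $E_{a,b}$ if $b\not\equiv a\pmod d$, and is $E_{a,b}-E_{a+1,b+1}$ otherwise. Hence $[L_1,L_m]=L'_{m+1}$, and successive approximation gives $[I_1,I_1]=G_2$. Since $G/G_2=k_D$, the leading coefficient and the reduced norm identify $I_1/G_2$ with $k_D\times U$.

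For the last claim we need $[L'_1,L'_m]=L'_{m+1}$. This is new only when $d\mid m$, and then it follows from $[E_{a,a+m}-E_{a+1,a+1+m},E_{a,a+1}]=2E_{a,a+m+1}$.
\end{proof}

For the rest of this section, $p$ is odd and $D$ is not the quaternion algebra over $\Q_3$.

\subsection{The Schur multiplier}
Write $G=\mathcal F/\mathcal R$ with $\mathcal F$ a finitely generated free pro-$p$ group. Let $\tilde G=\mathcal F/[\mathcal F,\mathcal R]$, a central extension of $G$, and let $\gamma_m$ be its lower central series. The Schur multiplier is $M=\ker(\gamma_2\to G)$. Automorphisms of $G$ act canonically on $\gamma_2$, and the universal coefficient sequence is
\begin{equation}\label{eq:uct}
0\to X\to\H^2(G)\to\Hom(M,k)\to0.
\end{equation}
The first map is the Bockstein, extended linearly from $\F_p$ to $k$.

Commutators in $\tilde G$ define a surjection $\Lambda^2L'\to\bigoplus_{m\ge2}\gamma_m/\gamma_{m+1}$. It lifts the bracket of $L'$ and kills the boundaries from $\Lambda^3L'$. So the degree $m$ part $\H_2(L')_m$ of the Lie algebra homology surjects onto $(M\cap\gamma_m)/(M\cap\gamma_{m+1})$. The \emph{depth} of a nonzero $\phi\in\Hom(M,k)$ is the largest $m$ with $\phi(M\cap\gamma_m)\ne0$. Its \emph{symbol} is the resulting nonzero linear form on $\H_2(L')_m$.

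If $g\in I_r$, the expansion of a commutator of products shows that $w\mapsto g(w)w^{-1}$ maps $\gamma_m$ to $\gamma_{m+r}$, and induces the action of the class of $g$ in $L_r$. Thus the symbol of an $I_1$-invariant $\phi$ factors through the coinvariants $\H_2(L')_L$.

\begin{lemma}\label{lem:H2Lie}
The part of $\H_2(\n)_{\tilde\n}$ of nonzero weight for the diagonal torus is spanned by
\begin{enumerate}
\item[(a)] $E_{a,a+1}\wedge E_{c,c+1}$ with $c\not\equiv a,a\pm1\pmod d$;
\item[(b)] $E_{a,a+1}\wedge E_{a,a+2}$ and $E_{a,a+2}\wedge E_{a+1,a+2}$, if $d\ge3$;
\item[(c)] $E_{a,a+1}\wedge E_{a,a+3}$, if $d=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the vertices by $\Z/d$. Let $e_a$ be the diagonal idempotents and $\varepsilon_a$ the diagonal characters. For $a\ne b$, let $x_{ab}$ be the shortest path from $a$ to $b$. We write $\equiv$ for congruence modulo boundaries and $\tilde\n$-translates of cycles. The boundaries give
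\begin{equation}\label{eq:J}
[u,v]\wedge w\equiv u\wedge[v,w]-v\wedge[u,w].
\end{equation}

\emph{Weights that are not roots.} Such a weight is $\varepsilon_a+\varepsilon_c-\varepsilon_b-\varepsilon_{b'}$ with $\{a,c\}\cap\{b,b'\}=\emptyset$, and all its $2$-chains are cycles. If one of two paths passes through a vertex outside $\{a,c,b,b'\}$, then splitting it there and applying \eqref{eq:J} shows that their wedge is $\equiv0$.

Suppose $a=c$ and $b=b'$. The chains are $\Lambda^2k[t]=(t_1-t_2)k[t_1,t_2]^{S_2}$, and $t^re_a$ acts by $t_1^r+t_2^r$. As $p$ is odd, the coinvariants are spanned by $x_{ab}\wedge tx_{ab}$. This is (c) if $d=2$, and is $\equiv0$ if there is a third vertex.

In the other cases the elements $te_i$ act by $t$ on either factor separately, so only wedges of shortest paths remain. If $a=c$ or $b=b'$, those passing through no other vertex are the cycles (b). If the four vertices are distinct, there are two cyclic orders up to relabelling.

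In the order $a,b,c,b'$, the wedge $x_{ab}\wedge x_{cb'}$ is $\equiv0$ or of type (a). Writing $x_{ab'}=[x_{ab},x_{bb'}]$ gives $x_{ab'}\wedge x_{cb}\equiv-x_{ab}\wedge tx_{cb'}\equiv0$.

In the order $a,c,b,b'$, the factorizations $x_{ab'}=[x_{ac},x_{cb'}]=[x_{ab},x_{bb'}]$ give
\[x_{ab}\wedge x_{cb'}\equiv x_{ab'}\wedge x_{cb}\equiv-x_{ab}\wedge x_{cb'},\]
so both wedges vanish.

\emph{Roots.} Let $\lambda=\varepsilon_a-\varepsilon_b$ and $y_r=t^rx_{ab}$. We show that the chains of the same weight and degree as $y_N$ are, modulo boundaries, multiples of one chain with nonzero bracket. Then there is no homology.

These chains are spanned by two families. The first consists of the $ht^i\wedge y_{N-i}$, with $h$ a constant diagonal matrix of trace zero and $1\le i\le N$. The second consists of the $u\wedge v$, where $u,v$ are paths meeting at a vertex $m\ne a,b$ and $uv=y_N$. By \eqref{eq:J},
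\begin{equation}\label{eq:uv}
u\wedge v\equiv\begin{cases}(e_a-e_m)t^{N-r}\wedge y_r&\text{if }v=v'y_r,\\(e_m-e_b)t^{N-r}\wedge y_r&\text{if }u=y_ru'.\end{cases}
\end{equation}
For $N=0$, applying \eqref{eq:J} to $x_{am},x_{mm'},x_{m'b}$ shows that all the $x_{am}\wedge x_{mb}$ are congruent. For $N\ge1$, one of the cases of \eqref{eq:uv} applies to every $u\wedge v$. Put $h_0=(e_a-e_b)/2$. It remains to show that
\begin{equation}\label{eq:goal}
ht^i\wedge y_{N-i}\equiv\lambda(h)\,h_0t\wedge y_{N-1}.
\end{equation}
For $i<N$ this is \eqref{eq:J} for $ht^i,h_0t,y_{N-i-1}$.

For $i=N\ge2$ it suffices to check $ht^N\wedge y_0\equiv ht^{N-1}\wedge y_1$ for $h=e_a-e_m$. If $m\ne b$, use \eqref{eq:uv} with $u=x_{am}$, $v=t^{N-1}x_{ma}y_0$ and $r=0,1$. If $m=b$, use \eqref{eq:J} for $y_1,t^{N-2}x_{ba},y_0$.

For $i=N=1$ we need $(e_a+e_b-2e_m)t\wedge y_0\equiv0$ for $m\ne a,b$. If $m$ is not on $x_{ab}$, both cases of \eqref{eq:uv} apply to $x_{am}\wedge x_{mb}$, and their difference is this relation. Otherwise $y_0=[x_{am},x_{mb}]$, and \eqref{eq:J} and \eqref{eq:uv} give
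\[(e_a-e_m)t\wedge y_0\equiv2tx_{am}\wedge x_{mb}-x_{am}\wedge tx_{mb}\equiv\big(2(e_m-e_b)-(e_a-e_m)\big)t\wedge y_0.\]
This is twice the required relation, so \eqref{eq:goal} holds.
\end{proof}

For $d=2$, the forms dual to the cycles (c) are $\phi_\iota(x\varpi\wedge x'\varpi^3)=\iota(xx')$. They do not come from the group when $p=3$.

\begin{lemma}\label{lem:p3}
If $d=2$ and $p=3$, no $\phi\in\Hom(M,k)$ of nontrivial $T$-weight has depth $4$.
\end{lemma}

\begin{proof}
Suppose $\phi$ does, and work in $\tilde G/M^3\gamma_5$. Since $T$ acts trivially on $L'_4$, the restriction of $\phi$ to $M\cap\gamma_4$ extends to $\gamma_4$ with the same weight. By Lemma \ref{lem:H2Lie} and the K\"unneth formula, it pulls back to a form $\sum a_\iota\phi_\iota\ne0$ on $(\Lambda^2L')_4$.

For $w\in\gamma_2$ and any $g$ we have $[w,g]^3=[w^3,g]=1$, because $I_2^3\subset I_4$. So $\gamma_3$ has exponent $3$, and cubing is a homomorphism on $\gamma_2$. It factors through $\gamma_2/M\gamma_3=L'_2$, on which $T$ acts trivially. Thus cubes of elements of $\gamma_2$ are fixed by $T$.

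Let $g,g'$ have leading terms $x\varpi,x'\varpi$, and put $w=[g,g']$. In a group of class at most four,
\[[g^3,g']=w^3\,[g,w]^3\,[g,[g,w]].\]
Hence $\phi([g^3,g'])=\phi([g,[g,w]])$. The class of $g^3$ in $L_3$ is $(x^2\sigma x+cx)\varpi^3$, where $c$ is the residue of $3/\pi_F$. The class of $[g,w]$ is $-2x(x\sigma x'-x'\sigma x)\varpi^3$. Substituting gives
\[\sum_\iota a_\iota\,\iota(x^3\sigma x'+cxx')=0\qquad(x,x'\in k_D).\]
By independence of embeddings, $a_\iota\iota(x)^3+a_{\iota\sigma}\iota\sigma(cx)=0$ for all $x$. If $a_\iota\ne0$, this forces $c\ne0$ and $\sigma x=x^3$. So $F=\Q_3$, which is excluded.
\end{proof}

\subsection{The trivial weight}
Under our hypotheses, Prasad and Raghunathan \cite{PR} prove that $\H^2(\SL_1(D),\mathbf R/\Z)$ is a finite cyclic $p$-group, and that it is trivial if $\epsilon=0$. The group $\SL_1(D)$ is generated by $G$ and a subgroup of $T$, and its abelianization has order prime to $p$. Therefore
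\begin{equation}\label{eq:PR}
\dim\H^2(G)^T\le\dim\H^2(\SL_1(D))\le\epsilon.
\end{equation}
We need the class allowed here to extend to $D^\times$, even when $p\mid d$.

\begin{lemma}\label{lem:meta}
If $\epsilon=1$, some class in $\H^2(D^\times,\F_p)$ has nonzero restriction to $G$.
\end{lemma}

\begin{proof}
For a central simple $F$-algebra $\mathcal A$, Deligne \cite{Del} constructs a canonical topological central extension of $\SL_1(\mathcal A)$ by the roots of unity of $F$. It is the metaplectic extension in the split case. Under pullback by a homomorphism of algebraic groups it is multiplied by the Dynkin index, and it is compatible with restriction of scalars through the transfer on $K_2$. Let $c_{\mathcal A}\in\H^2(\SL_1(\mathcal A),\F_p)$ be its pushout along a fixed surjection to $\F_p$.

We first recall why $c_D\ne0$ (compare \cite{PR}). Let $E\subset D$ be unramified of degree $d$. On the diagonal torus of $\SL_2(E)\subset\SL_2(D)$, the commutator pairing of $c_{M_2(D)}$ is the square of the order $p$ Hilbert symbol of $E$. If $c_D=0$, this extension splits over $\SL_1(D)\times\SL_1(D)$, so the symbol vanishes on pairs of elements of norm one. The symbol is perfect and $\sigma$-invariant, so $(\sigma-1)^2$ kills $E^\times/E^{\times p}$. This is false for odd $p$, since the subquotient $k_D$ is free over $\F_p[\sigma]/(\sigma^d-1)$.

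We have $\H^1(\SL_1(\mathcal A),\F_p)=0$, and $c_{\mathcal A}$ is invariant under $\mathcal A^\times$. By Hochschild--Serre, the only obstruction to extending $c_{\mathcal A}$ to $\mathcal A^\times$ is $d_3c_{\mathcal A}\in\H^3(F^\times,\F_p)$. Choose $\mathcal B$ of degree $m=pd$ with $p[\mathcal B]=[D]$ in the Brauer group. Let $\mathcal A$ be its $p$th exterior power \cite[\S3.A]{KMRT}, a matrix algebra over $D$.

The homomorphism $\mathcal B^\times\to\mathcal A^\times$, a form of $\Lambda^p$, has Dynkin index $\binom{m-2}{p-1}\equiv0\pmod p$. So $c_{\mathcal A}$ pulls back to zero. On reduced norms this homomorphism induces the power $\binom{m-1}{p-1}\equiv1\pmod p$, which acts invertibly on $\H^3(F^\times,\F_p)$. Hence $d_3c_{\mathcal A}=0$. Extend $c_{\mathcal A}$ to $\mathcal A^\times$ and restrict along $g\mapsto\mathrm{diag}(g,1,\dots,1)$. This extends $c_D$, which is nonzero on the Sylow subgroup $G$.
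\end{proof}

\subsection{Computing cohomology}

\begin{theorem}\label{thm:H2}
If $p$ is odd and $D$ is not the quaternion algebra over $\Q_3$, then as representations of $D^\times/I_1$,
\[\H^2(I_1)\simeq\H^2(U)\oplus(X\otimes Y)\oplus X\oplus Q\oplus S\oplus\one^{\oplus\epsilon}.\]
\end{theorem}

\begin{proof}
The case $d=2$, $e=1$, $p\ge5$ is the degree two part of Theorem \ref{thm:quat}, whose proof does not use this theorem. We exclude it here.

All of $\H^1(G)=X$ extends to $I_1$. So the Hochschild--Serre spectral sequence for $G\subset I_1$ gives an exact sequence
\[0\to\H^2(U)\oplus(X\otimes Y)\to\H^2(I_1)\to\H^2(G)^{I_1}.\]
By the K\"unneth formula, $\H_2(\n^f)$ consists of $f$ copies of $\H_2(\n)$ and the tensor products of $\H_1(\n)=\bigoplus_akE_{a,a+1}$ from distinct factors. These products and the cycles (a) number $\dim Q$ in all. By \eqref{eq:uct} and Lemmas \ref{lem:H2Lie} and \ref{lem:p3}, the nontrivial $T$-weights contribute at most $\dim(X\oplus Q\oplus S)$ to $\H^2(G)^{I_1}$. By \eqref{eq:PR}, the trivial weight contributes at most $\epsilon$. It therefore suffices to construct an equivariant map $X\oplus Q\oplus S\oplus\one^{\oplus\epsilon}\to\H^2(I_1)$ that is injective after restriction to $G$.

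On $X$ we use the Bockstein, and on $\one^{\oplus\epsilon}$ we use Lemma \ref{lem:meta}. For an embedding $\iota$, define functions on $I_1$ by $u=h_\iota$, $v=h_{\iota\sigma}$ and $w(1+[x_1]\varpi+[x_2]\varpi^2+\cdots)=\iota(x_2)$. Then $\delta w=-u\cup v$, so the cup product on $\Lambda^2X$ factors through $Q$. The symbols of these products are dual to the cycles of degree two counted above.

For $d\ge3$, consider
\[u\cup w+\tfrac12u^2\cup v,\qquad w\cup v+\tfrac12u\cup v^2,\]
where the squares are pointwise. They are cocycles because $\delta(\frac12u^2)=-u\cup u$, and likewise for $v$. Their weights are $\eta_\iota^2\eta_{\iota\sigma}$ and $\eta_\iota\eta_{\iota\sigma}^2$. They define central extensions of the Heisenberg group with coordinates $u,v,w$, of class three. In these extensions the commutator of $g$ with a central element $g'$ of the Heisenberg group is $u(g)w(g')$ and $-v(g)w(g')$ respectively. So their symbols are, up to sign, dual to the cycles (b).

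For $d=2$, $p\ge5$ and $e\ge2$, the ring $\O_D/\varpi^4$ has characteristic $p$. The truncated logarithm identifies $I_1/I_4$ with the Baker--Campbell--Hausdorff group of $L/L_{\ge4}$. The form $\phi_\iota=E_{0,1}^*\wedge E_{0,3}^*$ is a Lie algebra cocycle, since $dE_{0,3}^*$ is a multiple of $E_{0,1}^*$. The corresponding central extension has class $4<p$, so it exponentiates. We obtain a class of weight $\eta_\iota^2$ with symbol $\pm\phi_\iota$.

In both cases $\varpi$ permutes these classes as it permutes the $h_\iota$, which defines the map on $S$. Comparing symbols and using \eqref{eq:uct} shows that $X\oplus Q\oplus S$ injects into $\H^2(G)$. Finally, for odd $p$ a product of two embeddings, as a character of $T$, determines its factors, by uniqueness of base $p$ digits. Hence $X\oplus Q\oplus S$ has no trivial $T$-weight, and it is independent of the class from Lemma \ref{lem:meta}.
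\end{proof}

\section{Cohomology of $I_1$ for quaternion algebras}\label{sec:quat}

In this section $d=2$, $[F:\Q_p]=n=ef$ and $p>2e+1$. Let $u_+,u_0,u_-$ be the standard basis of $\mathfrak{sl}_2$, so that $\n=k[t]u_+\oplus tk[t]u_0\oplus tk[t]u_-$. Put $\bar\g_m=\n/t^m\n$. The \emph{weight} of a monomial cochain is the number of factors dual to $k[t]u_+$ minus the number dual to $k[t]u_-$. The involution $\tau$ of $\n$ exchanging $u_+$ and $tu_-$ reverses weights.

We write $V_r$ for the simple $\SL_2$-module of highest weight $r<p$. We will use that a module all of whose torus weights are less than $p$ is semisimple \cite[II.5.6, II.6.13]{Jan}.

\subsection{A family of Lie algebras}
Let
\[A=k[s_0,\dots,s_{e-1}],\qquad P=t^e+s_{e-1}t^{e-1}+\dots+s_0,\qquad\g=\n_A/P\n_A.\]
Thus $\g\otimes_Ak=\bar\g_e$. Let $C_j$ be the weight $j$ part of the cochain complex of $\g$ over $A$. It is a bounded complex of finite free $A$-modules, and is zero for $|j|>e$. It has an internal grading with $\deg t=1$ and $\deg s_i=e-i$. For $0\le j\le e$ put $\p_j=(s_0,\dots,s_{j-1})$ and $A_j=A/\p_j$.

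\begin{lemma}\label{lem:generic}
The module $\H^*(C_j)$ is supported on $V(\p_j)$. Its localization at $\p_j$ is a vector space over the residue field, with Poincar\'e polynomial $z^{2j}(1+z^3)^{e-j}$.
\end{lemma}

\begin{proof}
At a point with residue field $K$, write $P=t^mP_1$ with $P_1(0)\ne0$. The fibre of $\g$ is the product of $\bar\g_m\otimes K$ and $\mathfrak{sl}_2\otimes K[t]/P_1$. The second factor has cohomology only in weight zero, since its weight grading is induced by $u_0$ and $e<p$. The first has weights at most $m$. So the fibre of $C_j$ is acyclic if $m<j$, which proves the first claim.

Over the strict henselization $B$ of $A_{\p_j}$, we have $P=P_0\prod_{i=1}^{e-j}(t-t_i)$. The $t_i$ are units with distinct residues. The $j$ lower coefficients of the monic polynomial $P_0$ form a regular system of parameters of $B$. Now $\g_B=\n_B/P_0\n_B\times\mathfrak{sl}_2(B)^{e-j}$, and each $\mathfrak{sl}_2$ contributes $1+z^3$ in weight zero.

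The weight $j$ cochains of the first factor are the top exterior power of the duals of the $t^iu_+$, times the exterior algebra on the duals of $tu_0,\dots,t^ju_0$. They form a Koszul complex on twice the first $j$ power sums of the roots of $P_0$. As $j<p$, Newton's identities show that these also form a regular system of parameters. So the cohomology is the residue field, in degree $2j$.
\end{proof}

The next lemma compares two adjacent weights in two ways.

\begin{lemma}\label{lem:weyl}
There is a class $b\in\H^2(C_1)$ with the following property. Let $0\le j<e$, $N=\H^*(C_j)$ and $N'=\H^*(C_{j+1})$. Up to shifts, there are long exact sequences of graded $A$-modules
\[N'\to N\xrightarrow{\alpha}N^+\to N'\to N,\qquad N\xrightarrow{b}N'\to N^+\xrightarrow{\beta}N\xrightarrow{b}N',\]
with the same $N^+$, such that $\theta=\beta\alpha$ has internal degree $e-j$.
\end{lemma}

\begin{proof}
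Put $\m=\mathfrak{sl}_2\otimes(tA[t]/tPA[t])$ and $\g^+=Au_+\ltimes\m$, with cochain complex $C^+$. Then $\g^+$ is a central extension of $\g$ by $A\cdot Pu_+$, and we let $b$ be its class. Contraction with $Pu_+$, which has internal degree $e$, gives exact sequences
\[0\to C_i\to C_i^+\to C_{i-1}[-1]\to0,\]
whose connecting maps are multiplication by $\pm b$.

The cochain complex of $\m$ has $\SL_2$-weights at most $2e$. It is therefore a sum $\bigoplus_{r=0}^eV_{2r}\otimes K_r$ for complexes $K_r$ of $A$-modules. The complex $C^+$ is the total complex of the action of $u_+$ on this sum, and $u_+$ acts on $V_{2r}$ as one Jordan block. Its kernel contributes $K_r$ in weight $-r$, and its cokernel contributes $K_r[-1]$ in weight $r+1$. So $\H^*(C^+_{-j})\simeq\H^{*+1}(C^+_{j+1})$, preserving the internal degree. Call this module $N^+$.

The second sequence is the case $i=j+1$. The first is the case $i=-j$, after identifying $C_j$ with $C_{-j}$ and $C_{j+1}$ with $C_{-j-1}$ by $\tau$. The map $\tau:C_j\to C_{-j}$ has internal degree $-j$, so $\theta$ has degree $e-j$.
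\end{proof}

\begin{proposition}\label{prop:free}
For $0\le j\le e$, the module $\H^*(C_j)$ is free over $A_j$ with Poincar\'e polynomial $z^{2j}(1+z^3)^{e-j}$, and $\H^*(C_j)=b^j\H^*(C_0)$.
\end{proposition}

\begin{proof}
We prove freeness by descending induction; the ranks are then given by Lemma \ref{lem:generic}. That lemma also settles $j=e$. Let $j<e$ and use the notation of Lemma \ref{lem:weyl}. Write $\ell$ for the length at $\p_{j+1}$. The exact sequences give
\begin{equation}\label{eq:len}
\ell(\ker\alpha)+\ell(\coker\alpha)=\ell(\ker\beta)+\ell(\coker\beta)=\ell(N')=2^{e-j-1}.
\end{equation}
They also show that $\coker\alpha$ and $\coker\beta$ are submodules of $N'$. We will use the exact sequence
\begin{equation}\label{eq:six}
0\to\ker\alpha\to\ker\theta\to\ker\beta\to\coker\alpha\to\coker\theta\to\coker\beta\to0,
\end{equation}
all of whose terms are supported on $V(\p_{j+1})$.

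The Hilbert series in a variable $v$ satisfy
\[\hs(\coker\theta)-v^{e-j}\hs(\ker\theta)=(1-v^{e-j})\hs(N).\]
We have $(1-v^{e-j})\hs(A_j)=\hs(A_{j+1})$, and $N$ has length $2^{e-j}$ at $\p_j$. Dividing by $\hs(A_{j+1})$ and letting $v\to1$ gives
\[\ell(\coker\theta)-\ell(\ker\theta)=2^{e-j}.\]
Together with \eqref{eq:len} and \eqref{eq:six}, this forces $\ell(\ker\theta)=\ell(\ker\alpha)=\ell(\ker\beta)=0$.

The free $A_{j+1}$-module $N'$ has no nonzero submodule with $\ell=0$. So the map $\ker\beta\to\coker\alpha$ vanishes, and $\coker\theta$ is an extension of two submodules of $N'$. Thus it too has no nonzero submodule with $\ell=0$. Let $N_0=\bigcup_r\ker\theta^r$, a finitely generated module with $\ell(N_0)=0$. Since $\theta$ is injective on $N/N_0$, the module $N_0/\theta N_0$ embeds in $\coker\theta$. Hence $N_0=\theta N_0$, and so $N_0=0$.

It follows that $\ker\alpha=\ker\beta=0$. In particular $b:N\to N'$ is surjective, which will give the last claim. Also $\coker\theta$ is an extension of two copies of $N'$, so it has projective dimension $j+1$ over $A$. Therefore $\theta$ is injective on $\Tor_i^A(N,k)$ for $i>j$. It is also nilpotent there, having positive degree, so these groups vanish.

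Thus $N$ has projective dimension at most $j$ and support $V(\p_j)$, so it is Cohen--Macaulay. It embeds in its localization at $\p_j$, and is therefore killed by $\p_j$. A graded maximal Cohen--Macaulay module over the polynomial ring $A_j$ is free.
\end{proof}

\begin{corollary}\label{cor:Lie}
The weight $j$ part of $\H^*(\bar\g_e)$ has Poincar\'e polynomial $z^{|j|}(1+z)^{|j|}(1+z^3)^{e-|j|}$ for $|j|\le e$.
\end{corollary}

\begin{proof}
We may take $j\ge0$. Let $\mathcal K$ be the Koszul resolution of $A_j$, placed in degrees $j,\dots,2j$. The lowest cohomology of $C_j$ is $A_jb^j$, in degree $2j$, so there is a chain map $\kappa:\mathcal K\to C_j$ inducing its inclusion. Choose homogeneous cocycles $c_1=1,c_2,\dots$ in $C_0$ such that the $b^jc_r$ are an $A_j$-basis of $\H^*(C_j)$. Then
\begin{equation}\label{eq:kappa}
\bigoplus_r\mathcal K[-\deg c_r]\to C_j,\qquad(w_r)\mapsto\sum_r\kappa(w_r)c_r,
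\end{equation}
is a quasi-isomorphism of bounded free complexes, where $\deg$ is the cohomological degree. It remains one after $\otimes_Ak$. The complex $\mathcal K\otimes_Ak$ has zero differential and Poincar\'e polynomial $z^j(1+z)^j$.
\end{proof}

\subsection{Integrating cocycles}
Let $\G$ be the smooth group scheme over $\Z[t]$ of quadruples $(x_1,x_2,x_3,x_4)$ with $x_1+x_4+tx_1x_4=x_2x_3$, multiplied as the matrices
\[\begin{pmatrix}1+tx_1&x_2\\tx_3&1+tx_4\end{pmatrix}.\]
Its Weil restriction $\G_P$ along $A\to A[t]/P$ is smooth over $A$, with Lie algebra $\g$. Its Weil restriction $\bar\G_m$ along $k\to k[t]/t^m$ is a unipotent group with Lie algebra $\bar\g_m$. The weights and the involution $\tau$ come from these groups.

Differentiating and antisymmetrizing maps the polynomial cochains of a smooth affine group scheme to the cochains of its Lie algebra. We call a Lie algebra class \emph{integrable} if it is in the image of the induced map on cohomology.

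\begin{lemma}\label{lem:lowest}
For $0\le j\le e$, the Lie algebra $\bar\g_e$ has a nonzero integrable class of degree $j$ and weight $j$.
\end{lemma}

\begin{proof}
There are no cochains of weight $\pm j$ in degree less than $j$, so such classes stay nonzero under inflation. It suffices to construct one on $\bar\g_j$, by induction starting from the class $1$.

Suppose this is done for $j<e$. Let $\mathcal M=\ker(\SL_2(k[t]/t^{j+1})\to\SL_2(k))$, with Lie algebra $\m$. Let $\mathbf U\subset\mathbf B\subset\SL_2$ be the upper unipotent and Borel subgroups. There are surjections $\bar\G_{j+1}\to\mathbf U\ltimes\mathcal M\to\bar\G_j$. Applying $\tau$ and inflating gives $a\in\H^j(\mathbf U\ltimes\mathcal M)$ of weight $-j$, with nonzero image in $\H^j(\m)$.

Let $\lambda$ be the one dimensional $\mathbf B$-quotient of $V=V_{2j}$. Then $a\in\H^j(\mathbf B\ltimes\mathcal M,\lambda)$. The derived induction of $\lambda$ to $\SL_2$ is $V$, so $a$ comes from a class $\tilde a\in\H^j(\SL_2\ltimes\mathcal M,V)$ \cite[I.4.5, II.4.5]{Jan}. Its image in $\H^j(\m)\otimes V$ is a nonzero $\SL_2$-map $\phi:V^*\to\H^j(\m)$, which is split injective by semisimplicity.

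Since $2j+1<p$, there is an extension of $\mathbf U$-modules $0\to V^*\to V_{2j+1}\to k\to0$. Its class $\gamma$ generates $\H^1(ku_+,V^*)$. The product $\gamma\cup\tilde a\in\H^{j+1}(\mathbf U\ltimes\mathcal M)$ has weight $j+1$. Its image in Lie algebra cohomology is
\[\pm\phi_*\gamma\in\H^1(ku_+,\H^j(\m))\subset\H^{j+1}(ku_+\ltimes\m),\]
which is nonzero. Inflating to $\bar\G_{j+1}$ completes the induction.
\end{proof}

\begin{proposition}\label{prop:gen}
The algebra $\H^*(\bar\g_e)$ is generated by classes of weight zero and integrable classes.
\end{proposition}

\begin{proof}
By \eqref{eq:kappa} and $\tau$, it suffices to show that the image of $\mathcal K\otimes_Ak$ consists of integrable classes. Its degree $j$ part spans the one dimensional space $\H^j(\bar\g_e)_j$, which is integrable by Lemma \ref{lem:lowest}.

Consider the map from $A$ to the dual numbers that sends $s_i$ to the generator and the other variables to zero. For every complex $C$ of flat $A$-modules it gives a natural connecting map $\partial_i:\H^*(C\otimes_Ak)\to\H^{*+1}(C\otimes_Ak)$. On $\mathcal K\otimes_Ak$, the maps $\partial_0,\dots,\partial_{j-1}$ are the contractions of an exterior algebra, so they generate everything from degree $j$. The polynomial cochains of $\G_P$ are flat over $A$ and map $A$-linearly to the cochains of $\g$. By naturality, each $\partial_i$ preserves integrable classes.
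\end{proof}

\subsection{Computing cohomology}

\begin{theorem}\label{thm:quat}
As a graded representation of $D^\times/I_1$, the space $\H^*(I_1)$ is a direct sum of copies of the $\rho_\bj$, for $\bj\in\{-e,\dots,e\}^f/\pm$. The multiplicities of $\rho_\bj$ have generating function
\[z^{|\bj|}(1+z)^{n+|\bj|}(1+z^3)^{n-|\bj|}.\]
\end{theorem}

\begin{proof}
We have $I_1=U\times G$ and $U\simeq\Z_p^n$. The factor $U$ contributes $(1+z)^n$, so we consider $G$.

Since $p>2e+1$, giving $G_m\setminus G_{m+1}$ the value $m/2e$ defines a $p$-valuation. Filter $k[[G]]$ by placing $g-1$ in degree $m$ for $g\in G_m$. By Lazard's theorem \cite[III.2.3.3]{Laz}, the graded ring is the enveloping algebra of $(L'/\varpi^{2e}L')\otimes k=\bar\g_e^{\,f}$. The dual filtration on continuous cochains is exhaustive, bounded below and multiplicative. It gives a $T$-equivariant multiplicative spectral sequence (compare \cite{Sor})
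\[E_1=\H^*(\bar\g_e)^{\otimes f}\Longrightarrow\H^*(G).\]

The part of $E_1$ with weights $j_0,\dots,j_{f-1}$ has $T$-weight $\eta^{\sum j_ip^i}$. The character $\eta$ has order $q+1$, and the integers $\sum j_ip^i$ are distinct and smaller than $q/2$ in absolute value. So distinct $\bj$ give distinct characters. We show that the generators of Proposition \ref{prop:gen}, on each factor, are permanent cycles.

\emph{Weight zero.} By Corollary \ref{cor:Lie}, $\dim E_1^T=2^n$. By \cite[V.2.4.10]{Laz}, $\H^*(TG,\Q_p)$ is the space of $TG$-invariants in the cohomology of the $\Q_p$-Lie algebra of $G$. That Lie algebra is a form of $\mathfrak{sl}_2^n$, and $D^\times$ acts trivially on its cohomology because it acts by inner automorphisms. So $\H^*(TG,\Q_p)$ has dimension $2^n$. By universal coefficients, $E_1^T$ survives and $\H^*(TG,\Z_p)$ is torsion free. Consequently $D^\times$ acts trivially on $\H^*(G)^T$.

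\emph{Integrable classes.} Let $E\subset D$ be the unramified quadratic extension of $F$ generated by $T$. The map
\[a+a'\varpi\mapsto\begin{pmatrix}a&a'\\\pi_F\,\sigma a'&\sigma a\end{pmatrix}\]
embeds $G$ in $\G(\O_E)$, with $t=\pi_F$. As $\O_E/p=k_D[t]/t^e$, each embedding of $k_D$ gives a continuous homomorphism $G\to\bar\G_e(k)$.

The group $\bar\G_e$ is graded by path length. For $g\in G_m$, evaluation at $g$ minus evaluation at $1$ kills the functions of degree less than $m$. In degree $m$ it is the tangent vector given by the class of $g$. So the map from $k[[G]]$ to the dual of the coordinate ring is filtered, and on graded rings it is the natural map from the enveloping algebra. A homogeneous polynomial cocycle therefore pulls back to a cocycle on $G$ whose leading term represents its Lie algebra class. Hence integrable classes are permanent cycles.

The spectral sequence thus degenerates, and Corollary \ref{cor:Lie} gives the dimensions of the weight spaces. For $\bj\ne0$, the element $\varpi$ exchanges the distinct weight spaces of $\bj$ and $-\bj$, and $\varpi^2$ acts trivially. Their sum is a multiple of $\rho_\bj$.
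\end{proof}

\section{Extensions of irreducibles}\label{sec:ext}

\begin{theorem}\label{thm:main}
Formulas (1), (2) and (3) of the introduction hold, under the hypotheses stated there.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:red}. Formula (1) follows from Proposition \ref{prop:H1}. By that proposition and Theorem \ref{thm:H2}, the representation $\H^2(I_1)\oplus\H^1(I_1)$ is the sum of $\binom y2+2\epsilon+y$ copies of $\one$, of $y+2$ copies of $X$, and of $Q\oplus S$. This is (2). Formula (3) follows from Theorem \ref{thm:quat} on multiplying by $1+z$.
\end{proof}

\begin{example}
Let $D$ be the quaternion algebra over $\Q_p(\sqrt p)$ with $p\ge7$, and take $\pi'=\one$. Exactly three irreducible representations $\pi$ have a nonzero extension group with $\pi'$. They are $\one$, $\rho(\eta)$ and $\rho(\eta^2)$, and their series are
\[(1+z)^3(1+z^3)^2,\qquad z(1+z)^4(1+z^3),\qquad z^2(1+z)^5.\]
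The last of these has no counterpart over $\Q_p$. Its first extension is in degree two and comes from the summand $S$.
\end{example}

\begin{remark}
The bound in (3) cannot be relaxed to $p\ge2e+1$. For a primitive $p$th root of unity $\zeta$, the field $F=\Q_p(\zeta+\zeta^{-1})$ has $p=2e+1$, and its quaternion division algebra contains $\zeta$. Then $I_1$ has torsion, so $\H^i(I_1)\ne0$ for every $i$. By Proposition \ref{prop:red}, there are nonzero extensions between irreducible representations in every degree, whereas the right side of (3) is a polynomial of degree at most $4n+1$.
\end{remark}

\end{document}
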